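\documentclass[a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Sharp thresholds for a spectral problem with Riesz repulsion]{Sharp thresholds for a spectral shape optimization problem with a Riesz repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize $\la_1+\eps V_\alpha$ among subsets of $\R^N$ of unit measure, where $\la_1$ is the first Dirichlet eigenvalue and $V_\alpha$ is the Riesz energy with kernel $|x|^{\alpha-N}$. For $\alpha\le4$, hence for every $\alpha\in(0,N)$ if $N\le 4$, we solve the problem completely: the ball is the unique minimizer up to an explicit value of $\eps$, and beyond that value there is no minimizer. We obtain the same dichotomy for the torsion energy when $\alpha\le2$. For all the remaining exponents we prove that the ball is the unique minimizer in an explicit range of $\eps$. No boundedness or regularity is required of the competitors. The main tool is a sharp inequality between the Riesz energy and a power of the torsion function.
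\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Foreword}
Let $N\ge2$, $\alpha\in(0,N)$ and $\eps>0$. This paper deals with the two problems
\begin{align}
&\min\big\{\la_1(\Om)+\eps V_\alpha(\Om):\ \Om\subset\R^N,\ |\Om|=1\big\},\label{eq:Pla}\\
&\min\big\{E(\Om)+\eps V_\alpha(\Om):\ \Om\subset\R^N,\ |\Om|=1\big\}.\label{eq:PE}
\end{align}
Here $\la_1$ is the first eigenvalue of the Dirichlet Laplacian, while
\[
E(\Om)=-\frac12\int_\Om w_\Om\,dx,\qquad V_\alpha(\Om)=\int_\Om\int_\Om\frac{dx\,dy}{|x-y|^{N-\alpha}}
\]
are the torsion energy and the Riesz energy. The torsion function $w_\Om\in H^1_0(\Om)$ is the solution of $-\Delta w_\Om=1$. At fixed measure, balls minimize $\la_1$ and $E$, by the Faber--Krahn and Saint-Venant inequalities, and they maximize $V_\alpha$, by the Riesz rearrangement inequality (see \cite{hp,LL}). The question is for which $\eps$ the spectral term prevails, and what happens when it does not.

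\subsection*{Motivation and background}
If the spectral term is replaced by the perimeter, one finds Gamow's liquid drop model. There the ball is the unique minimizer for small masses \cite{km,julin,f2m3}. Choksi and Peletier \cite{cp} conjectured that it remains so up to a critical mass, after which minimizers cease to exist. For the Coulomb kernel in $\R^3$ this has recently been proved by Chodosh and Gianocca \cite{cg}.

Problems \eqref{eq:Pla} and \eqref{eq:PE} were introduced by Mazzoleni and Ruffini \cite{mr}. Their main theorem says that the ball is the unique minimizer of \eqref{eq:Pla} if $\alpha\in(1,N)$ and $\eps$ is below a non-explicit constant. They prove the same for \eqref{eq:PE} among the subsets of a fixed ball $B_R$, with a constant depending on $R$. They also obtain non-existence for large $\eps$ when $\alpha\in(N-1,N)$, in a class of sets with a uniform interior ball condition. Their proof of minimality rests on free boundary regularity and on the quantitative inequalities of \cite{bdv}. Both the range $\alpha\le1$ and the removal of the confinement in \eqref{eq:PE} are left open in \cite{mr}.

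The closest later work we know of is due to Wang and Zhang \cite{wz}, and concerns the Newtonian case $\alpha=2$, $N\ge3$. From an $L^2$ Ahlfors--Beurling inequality they derive a sharp bound for the torsional rigidity in terms of $V_2$, which they combine with the Kohler-Jobin inequality. Thus the case $\alpha=2$ of inequalities \eqref{eq:key}--\eqref{eq:scaleE} below is theirs, and the thresholds for that exponent can be deduced from their work. We use a different method, which gives \eqref{eq:key} for every $\alpha$.

\subsection{Main results}
Competitors are quasi-open sets, identified when they differ by a set of null capacity, and uniqueness is meant up to translations. Throughout the paper $B$ is a ball of unit measure, and
\[
\eps_{\la_1}:=\frac{2\la_1(B)}{(N+\alpha)V_\alpha(B)},\qquad \eps_E:=\frac{|E(B)|}{V_\alpha(B)}.
\]
Our first theorem covers all the exponents in dimensions $2$, $3$ and $4$.

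\begin{theorem}\label{thm:la}
Let $N\ge2$ and $\alpha\in(0,N)$, with $\alpha\le4$. If $\eps\le\eps_{\la_1}$, the ball is the unique minimizer of \eqref{eq:Pla}. If $\eps>\eps_{\la_1}$, problem \eqref{eq:Pla} has no minimizer, and its infimum is
\[
\frac{N+\alpha+2}{N+\alpha}\,\la_1(B)\Big(\frac{\eps}{\eps_{\la_1}}\Big)^{\frac{2}{N+\alpha+2}}.
\]
\end{theorem}

Its counterpart for the torsion energy reads as follows.

\begin{theorem}\label{thm:E}
Let $N\ge2$ and $\alpha\in(0,N)$, with $\alpha\le2$. If $\eps\le\eps_E$, the ball is the unique minimizer of \eqref{eq:PE}. If $\eps>\eps_E$, problem \eqref{eq:PE} has no minimizer, and its infimum is $0$.
\end{theorem}

For the other exponents we have an explicit range of minimality.

\begin{theorem}\label{thm:rest}
Set
\[
\gamma_{N,\alpha}:=\frac{N+2}{N}\,\omega_N^{\frac\alpha N-1}\,\frac{\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)},
\]
where $\omega_N$ is the measure of a ball of radius one.
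\begin{enumerate}
\item[(i)] If $2<\alpha<N$ and $\eps\le\gamma_{N,\alpha}|E(B)|$, the ball is the unique minimizer of \eqref{eq:PE}.
\item[(ii)] If $4<\alpha<N$ and $\eps\le\gamma_{N,\alpha}\la_1(B)$, the ball is the unique minimizer of \eqref{eq:Pla}.
\item[(iii)] For every $\alpha\in(0,N)$, the ball does not minimize \eqref{eq:Pla} when $\eps>\eps_{\la_1}$. Moreover there is $\eps_{\max}(N,\alpha)$ such that \eqref{eq:Pla} has no minimizer when $\eps>\eps_{\max}$.
\end{enumerate}
\end{theorem}

In particular, both minimality theorems of \cite{mr} hold in the whole range $\alpha\in(0,N)$, without confinement and with explicit constants. All our minimality statements come from the next inequality.

\begin{theorem}\label{thm:key}
Let $N\ge2$, $\alpha\in(0,N)$, and let $\Om\subset\R^N$ be quasi-open with $0<|\Om|<\infty$. Then
\begin{equation}\label{eq:key}
V_\alpha(\Om)\ge c_{N,\alpha}\int_\Om w_\Om^{\alpha/2}\,dx,\qquad c_{N,\alpha}:=N\omega_N(2N)^{\alpha/2}\frac{\Gamma(\alpha)}{\Gamma(1+\alpha/2)^2},
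\end{equation}
with equality if and only if $\Om$ is a ball.
\end{theorem}

It implies that, in the Faber--Krahn and Saint-Venant inequalities, the size of a set may be measured by its Riesz energy instead of its volume.

\begin{corollary}\label{cor:scale}
Under the assumptions of Theorem \ref{thm:key},
\begin{align}
\la_1(\Om)^{\frac{N+\alpha}{2}}V_\alpha(\Om)&\ge\la_1(B)^{\frac{N+\alpha}{2}}V_\alpha(B)&&\text{if }\alpha\le4,\label{eq:scalela}\\
|E(\Om)|^{-\frac{N+\alpha}{N+2}}V_\alpha(\Om)&\ge|E(B)|^{-\frac{N+\alpha}{N+2}}V_\alpha(B)&&\text{if }\alpha\le2.\label{eq:scaleE}
\end{align}
In both cases equality holds only for balls.
\end{corollary}

\begin{remark}\label{rmk:mass}
By scaling, \eqref{eq:Pla} is equivalent to minimizing $\la_1+V_\alpha$ among sets of measure $m=\eps^{N/(N+\alpha+2)}$. Theorem \ref{thm:la} is therefore a spectral version of the Choksi--Peletier conjecture. For instance, take the kernel $|x|^{-1}$ in the plane, which is not covered by \cite{mr}. A minimizer exists exactly when $m\le\pi\big(j_{0,1}^2/(8\pi)\big)^{2/5}\approx1.75$, where $j_{0,1}$ is the first zero of the Bessel function $J_0$, and then it is a disk. In the liquid drop model the ball loses to two equal balls. Here it loses to a slightly smaller ball, with the excess mass scattered in many tiny pieces.
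\end{remark}

\begin{remark}
We do not determine the exact threshold for \eqref{eq:Pla} when $4<\alpha<N$, nor for \eqref{eq:PE} when $2<\alpha<N$. We expect \eqref{eq:scalela}, and with it Theorem \ref{thm:la}, to hold for all $\alpha\in(0,N)$, but we have no proof of this. On the contrary, \eqref{eq:scaleE} is false for $\alpha>2$: on $k$ equal balls far from each other, its left-hand side is of order $k^{(2-\alpha)/(N+2)}$.
\end{remark}

\subsection{Outline of the proof and organization of the paper}
We compare every competitor directly with a ball, so that no existence or regularity theory is needed.

\smallskip
{\bf Strategy of the proof of Theorem \ref{thm:key}.}
Suppose for simplicity that $\Om$ is convex, and let $\rho(x,\theta)$ be the distance from $x$ to $\partial\Om$ in the direction $\theta$. In a ball, $\rho(x,\theta)\rho(x,-\theta)=2Nw_\Om(x)$ for every $\theta$, by the intersecting chords theorem. We show that in any domain the geometric mean of this product over $\theta$, divided by $2N$, is a supersolution of the torsion equation. On the other hand, $V_\alpha(\Om)$ is a multiple of the integral of the power $\alpha/2$ of the same product. Jensen's inequality then gives \eqref{eq:key}. For non-convex sets the argument survives if rays are measured with $dr/r$.

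\smallskip
{\bf From the torsion function to the eigenvalue.}
The Kohler-Jobin inequality \cite{kj} says that the ball minimizes $\int w_\Om$ among sets with given $\la_1$. We prove that it also minimizes $\int w_\Om^q$ for all $q\in(0,2]$, and this is the origin of the condition $\alpha\le4$. The proof uses the comparison theorems of Talenti \cite{ta} and Chiti \cite{ch}. That Chiti's theorem implies the case $q=1$ was shown by Villone \cite{vi}, by means of a test function argument.

\smallskip
{\bf Plan of the paper.}
Section \ref{sec:setting} collects the preliminaries. The supersolution is built in Section \ref{sec:point} and leads to Theorem \ref{thm:key} in Section \ref{sec:key}. Section \ref{sec:kj} contains the extension of the Kohler-Jobin inequality and the proof of Corollary \ref{cor:scale}. In Section \ref{sec:proofs} we prove Theorems \ref{thm:la} and \ref{thm:E} and the first two parts of Theorem \ref{thm:rest}. Its last part is proved in Section \ref{sec:nonex}.

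\section{Setting and preliminary results}\label{sec:setting}
We write $B_R(x)$ for the ball of radius $R$ centered at $x$, and $B_R=B_R(0)$. The rotation invariant \emph{probability} measure on $\Sp$ is denoted by $\sigma$. Unless we say otherwise, $\Om$ is a quasi-open Borel set with $0<|\Om|<\infty$.

\subsection{The functionals}
The facts recalled here can be found in \cite{hp,ve}. The space $H^1_0(\Om)$ consists of the functions of $H^1(\R^N)$ vanishing quasi-everywhere outside $\Om$, and it embeds compactly in $L^2$. The eigenvalue $\la_1(\Om)$ has a nonnegative eigenfunction. The torsion function is nonnegative and bounded, and $\Om=\{w_\Om>0\}$ up to null capacity. It increases with the set, and $w_{\Om_n}\to w_\Om$ a.e.\ if the open sets $\Om_n$ increase to $\Om$. The functionals $\la_1$ and $E$ are nonincreasing under inclusion, and
\[
\la_1(t\Om)=t^{-2}\la_1(\Om),\qquad E(t\Om)=t^{N+2}E(\Om),\qquad V_\alpha(t\Om)=t^{N+\alpha}V_\alpha(\Om).
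\]
If $|\Om|=|B_R|$, then $\la_1(\Om)\ge\la_1(B_R)$ and $E(\Om)\ge E(B_R)$, and either equality forces $\Om$ to be a ball. We have $w_{B_R}(x)=(R^2-|x|^2)_+/(2N)$. Finally, the Riesz potential $v_\Om(x)=\int_\Om|x-y|^{\alpha-N}dy$ is bounded, so that $V_\alpha(\Om)=\int_\Om v_\Om$ is finite.

The next lemma allows us to use sets of smaller measure as competitors.

\begin{lemma}\label{le:dust}
Let $A$ be a quasi-open set, possibly empty, with $|A|\le m$. There are quasi-open sets $A_k\supset A$ with $|A_k|=m$ and $V_\alpha(A_k)\to V_\alpha(A)$. Consequently, for $\mathcal S=\la_1$ or $\mathcal S=E$, the infimum of $\mathcal S+\eps V_\alpha$ among sets of measure $m$ is at most $\mathcal S(A)+\eps V_\alpha(A)$.
\end{lemma}
\begin{proof}
Let $k$ be large, and let $D_k$ be a union of $k$ balls with the same radius $r_k\le(m/(k\omega_N))^{1/N}$, whose centers are at mutual distance at least $k$. By continuity we can choose $r_k\ge0$ so that $A_k=A\cup D_k$ has measure $m$. At most one of the balls is within distance $k/4$ of any given point. Hence
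\[
0\le V_\alpha(A_k)-V_\alpha(A)\le2m\|v_{D_k}\|_\infty\le2m\Big(\frac{N\omega_N}{\alpha}r_k^\alpha+m\,(k/4)^{\alpha-N}\Big)\to0.
\]
The last claim follows from $\mathcal S(A_k)\le\mathcal S(A)$.
\end{proof}

\subsection{Rearrangements}
For $z\ge0$ vanishing outside $\Om$, let $z^*\colon(0,\infty)\to[0,\infty)$ be its decreasing rearrangement, which is zero on $[|\Om|,\infty)$. Let $P(s)=N\omega_N^{1/N}s^{1-1/N}$ be the perimeter of a ball of measure $s$. We use Talenti's estimate \cite{ta} (see also \cite{ke}) in the following form. If $0\le z\in H^1_0(\Om)$ solves $-\Delta z=f$ with $0\le f\in L^2(\Om)$, then $z^*$ is locally absolutely continuous in $(0,\infty)$ and
\begin{equation}\label{eq:talenti}
-(z^*)'(s)\le\frac1{P(s)^2}\int_0^sf^*(t)\,dt\qquad\text{for a.e. }s>0.
\end{equation}
Equality holds in $(0,|\Om|)$ if $\Om$ is a ball and $f$ is radially nonincreasing. The proof uses the equation only against truncations of $z$, so it applies unchanged to quasi-open sets of finite measure.

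\begin{lemma}\label{le:cross}
Let $R>0$, $m=|B_R|$ and $D=w_\Om^*-w_{B_R}^*$. There is $s_0\in[0,m]$ such that $D\le0$ in $(0,s_0)$ and $D\ge0$ in $(s_0,\infty)$. If $|\Om|=m$, then $D\le0$. If $D\equiv0$, then $\Om$ is a ball.
\end{lemma}
\begin{proof}
The function $D$ is continuous, and it is nondecreasing in $(0,m]$ by \eqref{eq:talenti}. In $[m,\infty)$ it equals $w_\Om^*$, which is nonnegative, and which vanishes there if $|\Om|=m$. This gives the first two claims. If $D\equiv0$, then $|\Om|=|\{w_\Om>0\}|=m$ and $E(\Om)=E(B_R)$, so $\Om$ is a ball.
\end{proof}

\section{A pointwise bound for the torsion function}\label{sec:point}
In this section $\Om$ is open and bounded. For $x\in\Om$ and $\theta\in\Sp$ we define $\rho(x,\theta)\in(0,\infty)$ by
\[
\log\rho(x,\theta)=\int_0^\infty\big(\chi_\Om(x+r\theta)-\chi_{(0,1)}(r)\big)\frac{dr}r.
\]
If $\Om$ is convex, then $x+\rho(x,\theta)\theta\in\partial\Om$. We set
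\[
h(x)=\int_{\Sp}\log\rho(x,\theta)\,d\sigma(\theta),\qquad U_\Om(x)=\frac{e^{2h(x)}}{2N}.
\]
Up to a negative factor, $h$ is the function $h_\Om$ from the theory of the logarithmic Laplacian of Chen and Weth \cite{cw}. It was used in \cite{jsw} to bound the supremum of fractional torsion functions. Averages of directional distances are also a classical tool for Hardy inequalities, see \cite{da}.

\begin{proposition}\label{prop:super}
The function $U_\Om$ is smooth and satisfies $-\Delta U_\Om\ge1$ in $\Om$. Hence $w_\Om\le U_\Om$ in $\Om$. If $\Om$ is convex and $-\Delta U_\Om=1$ at some point, then $\Om$ is a ball.
\end{proposition}

We need three one-dimensional inequalities, which are instances of the bathtub principle.

\begin{lemma}\label{le:ray}
Let $A\subset(0,\infty)$ be a bounded measurable set containing an interval $(0,\delta)$, and let $A^c=(0,\infty)\setminus A$. Define $\rho$ and $f$ by
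\[
\log\rho=\int_0^\infty(\chi_A-\chi_{(0,1)})\frac{dr}r,\qquad f=\int_{A^c}\frac{dr}{r^2}.
\]
Then, for every $q>0$,
\[
q\int_Ar^{q-1}dr\ge\rho^q,\qquad f\ge\frac1\rho,\qquad2\int_{A^c}\frac{dr}{r^3}\ge f^2,
\]
with equalities if $A$ is an interval.
\end{lemma}
\begin{proof}
For $a>0$ let $\eta_a=\chi_A-\chi_{(0,a)}=\chi_{[a,\infty)}-\chi_{A^c}$. For every increasing $\psi$ we have $\eta_a(r)(\psi(r)-\psi(a))\ge0$. Since $\int\eta_\rho\,r^{-1}dr=0$, it follows that $\int\eta_\rho\,\psi\,r^{-1}dr\ge0$. The choices $\psi=r^q$ and $\psi=-1/r$ give the first two inequalities. In the same way, $\int\eta_{1/f}\,r^{-2}dr=0$ implies $-\int\eta_{1/f}\,r^{-3}dr\ge0$, which is the third one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
For $x\in\Om$ and all large $R$, polar coordinates give
\[
h(x)=\log R-\frac1{N\omega_N}\int_{B_R(x)\setminus\Om}\frac{dy}{|x-y|^N}.
\]
Fix $x_0\in\Om$. Since $R^{-N}|B_R(x)\Delta B_R(x_0)|\to0$ as $R\to\infty$, we obtain
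\[
h(x)-h(x_0)=-\frac1{N\omega_N}\int_{\R^N\setminus\Om}\Big(\frac1{|x-y|^N}-\frac1{|x_0-y|^N}\Big)dy.
\]
For $x$ in a compact subset of $\Om$, the integrand and each of its derivatives in $x$ are bounded by a multiple of $(1+|y|)^{-N-1}$. So $h$ is smooth and we can differentiate under the integral sign.

Now fix $x\in\Om$ and put $A_\theta=\{r>0:x+r\theta\in\Om\}$ and $f(\theta)=\int_{A_\theta^c}r^{-2}dr$. The function $f$ is positive and bounded. From $\nabla_x|x-y|^{-N}=N(y-x)|x-y|^{-N-2}$, $\Delta_x|x-y|^{-N}=2N|x-y|^{-N-2}$ and Lemma \ref{le:ray} we get
\[
\nabla h(x)=-N\int\theta f(\theta)\,d\sigma,\qquad-\Delta h(x)=2N\int\!\!\int_{A_\theta^c}\frac{dr}{r^3}\,d\sigma\ge N\int f^2d\sigma.
\]
Therefore, at the point $x$,
\begin{equation}\label{eq:lap}
-e^{-2h}\Delta U_\Om=\frac1N\big(-\Delta h-2|\nabla h|^2\big)\ge\int f^2d\sigma-2N\Big|\int\theta f\,d\sigma\Big|^2.
\end{equation}
Let $f_e$ and $f_o$ be the even and odd parts of $f$. The functions $\sqrt N\theta_1,\dots,\sqrt N\theta_N$ are odd and orthonormal in $L^2(\sigma)$, so Bessel's inequality gives
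\begin{equation}\label{eq:bessel}
N\Big|\int\theta f\,d\sigma\Big|^2\le\int f_o^2\,d\sigma.
\end{equation}
The right-hand side of \eqref{eq:lap} is thus at least
\begin{equation}\label{eq:jensen}
\int(f_e^2-f_o^2)\,d\sigma=\int f(\theta)f(-\theta)\,d\sigma\ge\int\frac{d\sigma}{\rho(x,\theta)\rho(x,-\theta)}\ge e^{-2h(x)},
\end{equation}
where we used Lemma \ref{le:ray} and then Jensen's inequality. This proves $-\Delta U_\Om\ge1$.

Let $\Om_n\Subset\Om$ be smooth open sets increasing to $\Om$. As $U_\Om>0$, the maximum principle gives $w_{\Om_n}\le U_\Om$ in $\Om_n$. Letting $n\to\infty$ we find $w_\Om\le U_\Om$.

Finally, let $\Om$ be convex and $-\Delta U_\Om(x)=1$. Then $f=1/\rho(x,\cdot)$ is continuous, and equality holds in \eqref{eq:bessel} and \eqref{eq:jensen}. So there are $b\in\R^N$ and $a>0$ such that $f(\theta)-f(-\theta)=2b\cdot\theta$ and $f(\theta)f(-\theta)=a$ for all $\theta$. It follows that $f^2-2f\,b\cdot\theta=a$. In other words, every point $y=\theta/f(\theta)$ of $\partial\Om-x$ lies on the sphere $a|y|^2+2b\cdot y=1$, and $\Om$ is a ball.
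\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}
Set $q=\alpha/2$. For $x\in\R^N$ and $\theta\in\Sp$ let
\[
I_\Om(x,\theta)=q\int_0^\infty\chi_\Om(x+r\theta)\,r^{q-1}dr,\qquad J_\Om(x)=\int_{\Sp}I_\Om(x,\theta)\,I_\Om(x,-\theta)\,d\sigma(\theta).
\]
The function $J_\Om$ is a density for the Riesz energy, obtained by spreading the interaction of two points over the segment joining them.

\begin{lemma}\label{le:three}
For every Borel function $g\ge0$,
\begin{equation}\label{eq:three}
\int_{\R^N}gJ_\Om\,dx=\frac{q^2}{N\omega_N}\int_0^1\big(t(1-t)\big)^{q-1}\int_\Om\int_\Om\frac{g\big((1-t)y+tz\big)}{|y-z|^{N-\alpha}}\,dy\,dz\,dt.
\end{equation}
In particular,
\begin{equation}\label{eq:VJ}
V_\alpha(\Om)=c_{N,\alpha}(2N)^{-q}\int_{\R^N}J_\Om\,dx.
\end{equation}
\end{lemma}
\begin{proof}
The left-hand side of \eqref{eq:three} is
\[
q^2\int_{\Sp}\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^N}g(x)\chi_\Om(x-a\theta)\chi_\Om(x+b\theta)(ab)^{q-1}dx\,da\,db\,d\sigma.
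\]
Substitute $y=x-a\theta$ and then $a=tr$, $b=(1-t)r$, so that $(ab)^{q-1}da\,db=(t(1-t))^{q-1}r^{\alpha-1}dr\,dt$. With $z=y+r\theta$ we have $dz=N\omega_Nr^{N-1}dr\,d\sigma$, and \eqref{eq:three} follows. For \eqref{eq:VJ} take $g=1$ and use $q^2\int_0^1(t(1-t))^{q-1}dt=\Gamma(1+q)^2/\Gamma(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
{\bf The inequality.} By \eqref{eq:VJ} it is enough to show that
\begin{equation}\label{eq:Jw}
J_\Om\ge(2Nw_\Om)^q\qquad\text{a.e. in }\R^N.
\end{equation}
If $\Om$ is open and bounded and $x\in\Om$, then Lemma \ref{le:ray}, Jensen's inequality and Proposition \ref{prop:super} give
\begin{equation}\label{eq:chain}
J_\Om(x)\ge\int\big(\rho(x,\theta)\rho(x,-\theta)\big)^qd\sigma\ge e^{2qh(x)}=\big(2NU_\Om(x)\big)^q\ge\big(2Nw_\Om(x)\big)^q.
\end{equation}
Outside $\Om$ there is nothing to prove. If $\Om$ is open with finite measure, we apply \eqref{eq:Jw} to $\Om\cap B_n$, use that $J_{\Om\cap B_n}\le J_\Om$, and let $n\to\infty$. If $\Om$ is quasi-open, we take decreasing open sets $\Om_n\supset\Om$ of finite measure with $|\Om_n\setminus\Om|\to0$. Then $J_{\Om_n}\ge(2Nw_{\Om_n})^q\ge(2Nw_\Om)^q$. Moreover $J_{\Om_n}\ge J_\Om$ and $V_\alpha(\Om_n)\to V_\alpha(\Om)$, so that $J_{\Om_n}\to J_\Om$ in $L^1$ by \eqref{eq:VJ}. This proves \eqref{eq:Jw}.

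\smallskip
{\bf Balls give equality.} Let $\Om=B_R$. For $x\in B_R$ we have $I_\Om=\rho^q$ and $\rho(x,\theta)\rho(x,-\theta)=R^2-|x|^2=2Nw_\Om(x)$. For $x\notin B_R$, at most one of two opposite rays from $x$ meets $B_R$, so $J_\Om(x)=0$. Thus \eqref{eq:Jw} is an equality.

\smallskip
{\bf Rigidity.} Suppose that equality holds in \eqref{eq:key}. Then it holds in \eqref{eq:Jw}, and $J_\Om=0$ a.e.\ outside $\Om$. We take $g=\chi_{\R^N\setminus\Om}$ in \eqref{eq:three} and find that, for a.e.\ $t\in(0,1)$, the continuous function $\chi_{(1-t)\Om}*\chi_{t\Om}$ vanishes a.e.\ outside $\Om$.

Let $K$ be the set of points where $\Om$ has density one. The above convolution is positive at each point of $(1-t)K+tK$. Hence each such point has a neighborhood contained in $\Om$ up to a negligible set, that is,
\[
(1-t)K+tK\subset\operatorname{int}K\qquad\text{for a.e. }t\in(0,1).
\]
The left-hand side contains $K$, so $K$ is open. Consequently, a point of $(1-t)K+tK$, with any $t\in(0,1)$, also belongs to $(1-t')K+t'K$ for all $t'$ close to $t$. Thus $K$ is convex, and it is bounded because its measure is finite.

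The function $w_\Om\in H^1(\R^N)$ vanishes a.e.\ outside the Lipschitz domain $K$, so it belongs to $H^1_0(K)$. Hence $\Om=\{w_\Om>0\}\subset K$ up to null capacity, and $w_\Om\le w_K$. By \eqref{eq:VJ} and \eqref{eq:chain},
\[
c_{N,\alpha}\int w_\Om^q=V_\alpha(\Om)=V_\alpha(K)\ge c_{N,\alpha}\int_KU_K^q\ge c_{N,\alpha}\int w_K^q\ge c_{N,\alpha}\int w_\Om^q.
\]
We conclude that $w_\Om=w_K=U_K$ in $K$. So $\Om=K$ up to null capacity and $-\Delta U_K=1$, and $K$ is a ball by Proposition \ref{prop:super}.
\end{proof}

\section{A Kohler-Jobin inequality for powers of the torsion function}\label{sec:kj}
For $q>0$ let $R_q(\Om)$ be the radius $R$ for which $\int w_{B_R}^q=\int w_\Om^q$. Let $R_\la(\Om)$ be the radius $R$ for which $\la_1(B_R)=\la_1(\Om)$. Since balls give equality in \eqref{eq:key}, Theorem \ref{thm:key} can be written as
\begin{equation}\label{eq:radius}
V_\alpha(\Om)\ge V_\alpha\big(B_{R_{\alpha/2}(\Om)}\big),\qquad\text{with equality only for balls.}
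\end{equation}
It remains to compare these radii. The first comparison is a reverse H\"older inequality, proved by the classical crossing argument of \cite{ch}.

\begin{lemma}\label{le:holder}
If $0<q\le p$, then $R_p(\Om)\le R_q(\Om)$.
\end{lemma}
\begin{proof}
Assume $q<p$, let $R=R_q(\Om)$, and take $D$ and $s_0$ from Lemma \ref{le:cross}. If $s_0=0$, then $D\ge0$. The choice of $R$ forces $D\equiv0$, and $R_p(\Om)=R$. Otherwise set $a=w_\Om^*(s_0)=w_{B_R}^*(s_0)$. Then $a\le w_\Om^*\le w_{B_R}^*$ in $(0,s_0)$, while $w_{B_R}^*\le w_\Om^*\le a$ in $(s_0,\infty)$. The function $\varphi(t)=t^p-\frac pqa^{p-q}t^q$ decreases in $[0,a]$ and increases in $[a,\infty)$. Therefore $\varphi(w_\Om^*)\le\varphi(w_{B_R}^*)$ everywhere. Integrating, we get $\int w_\Om^p\le\int w_{B_R}^p$.
\end{proof}

In this notation the Kohler-Jobin inequality is $R_1\ge R_\la$. By Lemma \ref{le:holder}, the following statement is stronger.

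\begin{proposition}\label{prop:kj}
We have $R_2(\Om)\ge R_\la(\Om)$. Equivalently,
\begin{equation}\label{eq:kj}
\la_1(\Om)^{\frac{N+4}2}\int w_\Om^2\,dx\ge\la_1(B)^{\frac{N+4}2}\int w_B^2\,dx.
\end{equation}
\end{proposition}
\begin{proof}
Let $\la=\la_1(\Om)$, $R=R_\la(\Om)$ and $m=|B_R|$. Let $u$ and $z$ be nonnegative first eigenfunctions of $\Om$ and $B_R$, with $\int u=\int z=1$. Take $D$ and $s_0$ from Lemma \ref{le:cross}.

Put $F(s)=\int_0^su^*$ and $G(s)=\int_0^sz^*$. Chiti's comparison \cite{ch} states that $F\le G$, and we recall the short proof. By \eqref{eq:talenti}, $-F''\le\la F/P^2$ and $-G''=\la G/P^2$ a.e.\ in $(0,m)$. So $F'G-FG'$ is nondecreasing there. Its limit at $0$ is nonnegative, because $F'G\ge0$ and $FG'\to0$. Hence $F/G$ is nondecreasing in $(0,m]$. Since $F\le1=G$ in $[m,\infty)$, we get $F\le G$ everywhere.

Testing the equations of $u$ and $w_\Om$ against each other gives $\la\int uw_\Om=\int u=1$, and likewise $\la\int zw_{B_R}=1$. Let $\mu(t)=|\{w_\Om>t\}|$. By the Hardy--Littlewood inequality,
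\[
\int_0^mz^*w_{B_R}^*=\frac1\la=\int_\Om uw_\Om\le\int_0^\infty u^*w_\Om^*=\int_0^\infty F(\mu(t))\,dt\le\int_0^\infty G(\mu(t))\,dt=\int_0^mz^*w_\Om^*.
\]
In other words,
\begin{equation}\label{eq:zD}
\int_0^mz^*D\,ds\ge0.
\end{equation}

We now replace the weight $z^*$ by $w_{B_R}^*$. As functions of $r=|x|$, we have $-w_{B_R}'(r)=r/N$ and $-z'(r)=\beta(r)\,r/N$, where $\beta(r)$ is the mean value of $\la z$ on $B_r$. The function $\beta$ is continuous, positive and decreasing in $[0,R]$. Hence so is
\[
\frac{z(r)}{w_{B_R}(r)}=\frac{\int_r^R\beta(t)\,t\,dt}{\int_r^Rt\,dt}.
\]
Thus $\psi=w_{B_R}^*/z^*$ extends to a continuous, positive and increasing function on $[0,m]$. By Lemma \ref{le:cross} we have $(\psi-\psi(s_0))D\ge0$ in $(0,m)$, and \eqref{eq:zD} yields
\[
\int_0^mw_{B_R}^*D\,ds=\int_0^m\psi\,z^*D\,ds\ge\psi(s_0)\int_0^mz^*D\,ds\ge0.
\]
We conclude that
\[
\int w_\Om^2\,dx-\int w_{B_R}^2\,dx=2\int_0^mw_{B_R}^*D\,ds+\int_0^\infty D^2\,ds\ge0.
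\]
This means $R_2(\Om)\ge R$, and \eqref{eq:kj} follows by scaling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
If $\alpha\le4$, then $R_{\alpha/2}(\Om)\ge R_2(\Om)\ge R_\la(\Om)$ by Lemma \ref{le:holder} and Proposition \ref{prop:kj}. By \eqref{eq:radius}, $V_\alpha(\Om)$ is at least the Riesz energy of the ball with the same eigenvalue, and it is strictly larger unless $\Om$ is a ball. By scaling, this is \eqref{eq:scalela}. If $\alpha\le2$, then $R_{\alpha/2}(\Om)\ge R_1(\Om)$, and \eqref{eq:scaleE} follows in the same way.
\end{proof}

\section{Proofs of the minimality results}\label{sec:proofs}

\subsection{The sharp thresholds}
For $t>0$ set
\[
g(t)=\la_1(tB)+\eps V_\alpha(tB)=t^{-2}\la_1(B)+\eps\,t^{N+\alpha}V_\alpha(B),\qquad t_\eps=\Big(\frac{\eps_{\la_1}}\eps\Big)^{\frac1{N+\alpha+2}}.
\]
The function $g$ is strictly decreasing in $(0,t_\eps]$ and strictly increasing in $[t_\eps,\infty)$. If $\eps>\eps_{\la_1}$, then $t_\eps<1$, and we can apply Lemma \ref{le:dust} with $A=t_\eps B$. Thus, for every $\alpha\in(0,N)$,
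\begin{equation}\label{eq:notball}
\inf_{|\Om|=1}\big(\la_1(\Om)+\eps V_\alpha(\Om)\big)\le g(t_\eps)<g(1)\qquad\text{if }\eps>\eps_{\la_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:la}]
Let $\Om$ be a set of unit measure which is not a ball, and let $t=(\la_1(B)/\la_1(\Om))^{1/2}$. By the Faber--Krahn inequality $t\le1$, and by Corollary \ref{cor:scale}
\begin{equation}\label{eq:g}
\la_1(\Om)+\eps V_\alpha(\Om)>g(t).
\end{equation}
If $\eps\le\eps_{\la_1}$, then $t_\eps\ge1$ and $g(t)\ge g(1)$. So the ball is the unique minimizer.

If $\eps>\eps_{\la_1}$, every set of unit measure has energy strictly larger than $g(t_\eps)$. For balls this is contained in \eqref{eq:notball}, and for the other sets it follows from \eqref{eq:g}. By \eqref{eq:notball}, the infimum equals $g(t_\eps)=\big(1+\frac2{N+\alpha}\big)t_\eps^{-2}\la_1(B)$, and it is not attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
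Let $|\Om|=1$ and $t=(E(\Om)/E(B))^{1/(N+2)}$, so that $0<t\le1$ by the Saint-Venant inequality. By \eqref{eq:scaleE}, and since $\alpha\le2$ and $E(B)<0$,
\[
E(\Om)+\eps V_\alpha(\Om)\ge t^{N+2}E(B)+\eps\,t^{N+\alpha}V_\alpha(B)\ge t^{N+\alpha}\big(E(B)+\eps V_\alpha(B)\big).
\]
The first inequality is strict unless $\Om$ is a ball. If $\eps\le\eps_E$, then $E(B)+\eps V_\alpha(B)\le0$. The right-hand side is then at least $E(B)+\eps V_\alpha(B)$, and the ball is the unique minimizer. If $\eps>\eps_E$, every competitor has positive energy, while the infimum is at most $0$ by Lemma \ref{le:dust} with $A=\emptyset$.
\end{proof}

\subsection{The remaining exponents}

\begin{proof}[Proof of Theorem \ref{thm:rest}, parts (i) and (ii)]
Let $q=\alpha/2$ and $M=\max w_B=\omega_N^{-2/N}/(2N)$. Direct computations give
\[
\int w_B=\frac{2M}{N+2},\qquad\int w_B^2=\frac{8M^2}{(N+2)(N+4)},\qquad\frac1{\gamma_{N,\alpha}}=\frac{\alpha\,c_{N,\alpha}M^q}{N+2}.
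\]
Let $\Om$ be a set of unit measure which is not a ball. By Lemma \ref{le:cross}, $0\le w_\Om^*\le w_B^*\le M$. For $0<p\le q$ and $0\le a\le b\le M$ we have $b^q-a^q\le\frac qpM^{q-p}(b^p-a^p)$. Hence Theorem \ref{thm:key} implies
\[
V_\alpha(B)-V_\alpha(\Om)<c_{N,\alpha}\Big(\int w_B^q-\int w_\Om^q\Big)\le c_{N,\alpha}\,\frac qp\,M^{q-p}\Big(\int w_B^p-\int w_\Om^p\Big).
\]
If $\alpha>2$ we choose $p=1$ and obtain
\[
V_\alpha(B)-V_\alpha(\Om)<\frac{E(\Om)-E(B)}{\gamma_{N,\alpha}|E(B)|}.
\]
Since $E(\Om)\ge E(B)$, this proves (i). If $\alpha>4$ we choose $p=2$. By \eqref{eq:kj} and the convexity of $s\mapsto s^{-(N+4)/2}$,
\[
V_\alpha(B)-V_\alpha(\Om)<\frac2{(N+4)\gamma_{N,\alpha}}\bigg(1-\Big(\frac{\la_1(\Om)}{\la_1(B)}\Big)^{-\frac{N+4}2}\bigg)\le\frac{\la_1(\Om)-\la_1(B)}{\gamma_{N,\alpha}\la_1(B)},
\]
which proves (ii).
\end{proof}

\section{Non-existence for all exponents}\label{sec:nonex}
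Away from the region where a set is thick, its first eigenfunction decays exponentially, by a weighted estimate in the style of Agmon \cite{ag}. The Riesz potential decays only like a power. Comparing the two rates bounds the mass of any minimizer.

\begin{proof}[Proof of Theorem \ref{thm:rest}, part (iii)]
The first claim is \eqref{eq:notball}. By Remark \ref{rmk:mass}, the second one amounts to the following: if $\Om$ minimizes $\la_1+V_\alpha$ among sets of measure $m\ge1$, then $m\le C$. Here and below, $c$ and $C$ denote positive constants depending only on $N$ and $\alpha$.

By Lemma \ref{le:dust}, $\Om$ is also a minimizer among sets of measure at most $m$. In particular
\[
\la_1(\Om)+V_\alpha(\Om)\le L:=\la_1(B)+V_\alpha(B).
\]
Let $\la=\la_1(\Om)$ and let $u$ be a first eigenfunction with $\int u^2=1$. For a bounded Lipschitz function $\zeta$, testing the equation with $\zeta^2u$ gives
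\begin{equation}\label{eq:ims}
\int|\nabla(\zeta u)|^2=\int\big(\la\zeta^2+|\nabla\zeta|^2\big)u^2.
\end{equation}

\smallskip
{\bf The thick region.} If $Q$ is a cube of side $\ell$ and $\varphi\in H^1(Q)$ vanishes on at least half of $Q$, the Poincar\'e inequality gives $\int_Q\varphi^2\le C_N\ell^2\int_Q|\nabla\varphi|^2$. Choose $\ell$ so that $C_N\ell^2=1/(L+2)$, and tile $\R^N$ with closed cubes of side $\ell$. Let $H$ be the union of those cubes $Q$ for which $|\Om\cap Q|>|Q|/2$. Then
\begin{equation}\label{eq:poinc}
(L+2)\int_{\R^N\setminus H}\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1_0(\Om).
\end{equation}
Since $\la\le L$, the set $H$ is not empty. Each cube $Q$ of $H$ satisfies $V_\alpha(\Om\cap Q)\ge c$, so $H$ consists of at most $C$ cubes. Let $d(x)=\operatorname{dist}(x,H)$. Integrating only over a cube of $H$ nearest to $x$, we see that
\begin{equation}\label{eq:vlow}
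v_\Om(x)\ge c\,(1+d(x))^{\alpha-N}.
\end{equation}

\smallskip
{\bf Decay of the eigenfunction.} Let $\zeta=e^{\min\{d,n\}}$, so that $|\nabla\zeta|\le\zeta$, and $\zeta=1$ on $H$. From \eqref{eq:poinc} and \eqref{eq:ims},
\[
(L+2)\Big(\int\zeta^2u^2-1\Big)\le(L+2)\int_{\R^N\setminus H}\zeta^2u^2\le(L+1)\int\zeta^2u^2.
\]
Letting $n\to\infty$ we obtain $\int e^{2d}u^2\le L+2$. Hence
\[
\tau_j:=\int_{\{d>j-1\}}u^2\le Ce^{-2j},
\]
and there is a positive integer $j_0=j_0(N,\alpha)$ such that $\tau_j\le1/2$ for $j\ge j_0$.

\smallskip
{\bf Conclusion.} For $j\ge j_0$ let $\Om_j=\Om\cap\{d<j\}$. Using \eqref{eq:ims} with $\zeta=\min\{1,(j-d)_+\}$ we get $\la_1(\Om_j)\le\la+\tau_j/(1-\tau_j)\le\la+2\tau_j$. By \eqref{eq:vlow} and the minimality of $\Om$,
\[
c\,j^{\alpha-N}\big|\Om\cap\{j\le d<j+1\}\big|\le\int_{\Om\setminus\Om_j}v_\Om\le V_\alpha(\Om)-V_\alpha(\Om_j)\le\la_1(\Om_j)-\la\le Ce^{-2j}.
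\]
Since $H$ consists of at most $C$ cubes, summing over $j$ gives
\[
m\le|\{d<j_0\}|+C\sum_{j\ge j_0}j^{N-\alpha}e^{-2j}\le C.\qedhere
\]
\end{proof}

\end{document}
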